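\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rh}{\hat R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{On the integrality of the universal $p$-adic sigma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof that the universal $p$-adic sigma and
Weierstrass zeta functions of Mazur and Tate exist and are unique, for every
prime $p>3$. The integrality of the sigma function comes from inspecting one
coefficient in the classical formula for multiplication by $p^n$. No canonical
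subgroup, lift of Frobenius, or functional equation lemma is needed.
\end{abstract}

\maketitle

\section{Introduction.}

Let $E$ be an elliptic curve whose reduction, over a complete discrete
valuation ring $A$ of odd residue characteristic $p$, is good and ordinary or
is multiplicative. The differential equation of the Weierstrass sigma function
makes sense on the formal group of $E$, but solving it introduces denominators.
Mazur and Tate \cite{MT} showed that these all disappear when one constant in
the equation is chosen correctly. They obtained the resulting $p$-adic sigma
function as a limit of division polynomials attached to a tower of isogenies.

Integral theta functions were also constructed by Norman \cite{N} and Cristante
\cite{Cr}, within general theories of theta functions on abelian varieties.
Papanikolas \cite{P} found a product formula for the sigma function in
characteristic $p$, and Bannai, Kobayashi and Yasuda \cite{BKY} studied the
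radius of convergence of solutions that need not be integral. Blakestad and
Grant \cite{BG} worked directly with the generic Weierstrass equation, which
treats both types of reduction at once. They first construct an integral zeta
function $\zeta$, and then prove that the series $\sigma$ with logarithmic
derivative $\zeta$ is integral as well. The second step is by far the longer.
It isolates the canonical subgroup by Weierstrass preparation, finds an integral
model of the quotient curve and from it a lift of Frobenius, compares the two
zeta functions by V\'elu's formulas, and ends with Hazewinkel's functional
equation lemma \cite{Haz}.

Our purpose is to replace this second step by a comparison of degrees. Let $t$
be the usual parameter at the origin, write $\sigma(t)=t\,s(t)$, and let $[q](t)$
denote multiplication by $q=p^n$ in the formal group. We use two classical facts.

\medskip
I) The series $s([q](t))$ is $s(t)^{q^2}$ times an integral power series.

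\smallskip
II) Modulo $p$, the series $[q](t)$ is $t^q$ times a unit.
\medskip

\noindent
Because $s'/s$ is integral, $s^{q^2}$ has no denominators up to degree $q^2$,
and by (I) neither does $s([q](t))$. If $s$ had any denominator, then (II) would
force one to appear in $s([q](t))$ in degree $kq$, for some $k$ independent of
$q$. Taking $q\geq k$ gives a contradiction. This is Lemma~\ref{integrality}.

The multiplication formula behind (I) is one of the characterizations of
$\sigma$ in \cite[Theorem 3.1]{MT}. The closest precedent we know for our use of
it is \cite[Theorem 4.2]{P}, where in characteristic $p$ the formula is solved
for $\sigma$ by inverting $[q]$ as a series in $t^{1/q}$. That argument also
profits from the gap between $q$ and $q^2$. Our construction of $\zeta$ follows
the idea of Blakestad and Grant, which has its origin in work of Hasse
\cite{Has}. We shorten it by writing their auxiliary functions in closed form.

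The results are stated in \S2. In \S3 we construct the two universal functions,
proving (I) and (II) along the way and assuming only the basic properties of the
formal group of a Weierstrass equation. In particular we use neither the Tate
curve nor modular forms. In \S4 we check that the universal sigma function
specializes to that of Mazur and Tate.

\section{Preliminaries and statements of results}

\subsection{On the base ring}

Fix a prime $p>3$. Let $R=\Z[\frac16][A_4,A_6]$ be a polynomial ring in two
variables, and let $\cE$ be the Weierstrass cubic
\[
y^2=f(x)=x^3+A_4x+A_6 .
\]
Write $H\in R$ for the coefficient of $x^{p-1}$ in $f(x)^{(p-1)/2}$, and put
\[
\Rh=\varprojlim_n\, R[1/H]/p^nR[1/H],\qquad B=\Rh[1/p].
\]
We call a ring $A$ \emph{$p$-complete} if $A=\varprojlim A/p^nA$. The ring $\Rh$
is $p$-complete, so it is a $\Z_p$-algebra, and any element that is a unit
modulo $p$ is a unit. It has no $p$-torsion, being flat over the noetherian ring
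$R[1/H]$. Thus $\Rh$ is a subring of the $\Q$-algebra $B$. An element of $B$ is
\emph{integral} if it lies in $\Rh$, and a series over $B$ is integral if all
its coefficients are.

For $a\in B$ let $v(a)=\sup\{e\in\Z : a\in p^e\Rh\}$. Then
$v(ab)\geq v(a)+v(b)$. Multiplication by a unit of $\Rh$ preserves $v$, and
$v(a+b)=v(a)$ whenever $v(b)>v(a)$.

\subsection{On expansions and the formal group}

What we recall here is in \cite[IV, \S\S1--5]{Si}. In the parameter $t=-x/y$,
the coordinates and the differential $\omega=dx/2y$ have expansions
\[
x(t)\in t^{-2}\bigl(1+t^2R[[t^2]]\bigr),\qquad y(t)=-x(t)/t,\qquad
\omega=W(t)\,dt,\quad W(t)=\sum_{j\geq0}w_jt^j\in 1+t^2R[[t^2]].
\]
For a Laurent series $g$ in $t$, we write $g'=dg/dt$ and $Dg=g'/W$. Then
$Dx=2y$ and $Dy=3x^2+A_4$.

There is a formal group law $\cF$ over $R$ such that $t\mapsto(x(t),y(t))$
carries $+_\cF$ to addition on the generic fibre of $\cE$. Its inverse is
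$t\mapsto -t$, and $[m](t)\in mt+t^2R[[t]]$ denotes its multiplication by $m$.
The differential $\omega$ is invariant under $\cF$. Hence, if $D_1$ is $D$
acting on the variable $t_1$ and $\lambda(t)=\sum_{j\geq1}w_{j-1}t^j/j$, then
\begin{equation}\label{invariance}
D_1\bigl(g(t_1\pm_\cF t_2)\bigr)=(Dg)(t_1\pm_\cF t_2),
\qquad \lambda([m](t))=m\lambda(t).
\end{equation}

\subsection{Statements of results}

The following theorems are due to Mazur and Tate \cite{MT}. We prove them in the
form given by Blakestad and Grant \cite{BG}.

\begin{theorem}\label{sigma}
Exactly one odd series $\sigma\in t+t^2\Rh[[t]]$ satisfies
$D(D\sigma/\sigma)+x\in\Rh$.
\end{theorem}

\begin{theorem}\label{zeta}
Exactly one odd series $\zeta\in t^{-1}+\Rh[[t]]$ satisfies $D\zeta+x\in\Rh$.
\end{theorem}

These are the universal $p$-adic sigma and Weierstrass zeta functions. We will
see that $D\sigma/\sigma=\zeta$, so the two theorems involve the same constant
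$\beta=D\zeta+x$.

\begin{theorem}\label{special}
Let $A$ be a $p$-complete ring, and let $X:y^2=x^3+a_4x+a_6$ be a cubic over $A$
whose fibre at every maximal ideal is an ordinary elliptic curve or a nodal
cubic.

a) There is a unique homomorphism $\rho:\Rh\to A$ with $\rho(A_4)=a_4$ and
$\rho(A_6)=a_6$. The series $\sigma_X$ and $\zeta_X$ obtained by applying $\rho$
to the coefficients of $\sigma$ and $\zeta$ satisfy
$D\sigma_X/\sigma_X=\zeta_X$ and $D\zeta_X=\rho(\beta)-x$.

b) If $A$ is a complete discrete valuation ring, of characteristic $0$ or $p$,
and the generic fibre of $X$ is elliptic, then $\sigma_X$ is the Mazur--Tate
sigma function of $(X,dx/2y)$.
\end{theorem}

\section{The constructions}

\subsection{The construction of the $\zeta$-function}

Let $q=p^n$ with $n\geq1$, and write
\[
f(x)^{(q-1)/2}=\sum_j f_jx^j,\qquad H_n=f_{q-1},\qquad J_n=f_{q-2}.
\]
We split $t^{-q}=-y^q/x^q=-yf(x)^{(q-1)/2}/x^q$ into two parts:
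\begin{equation}\label{split}
t^{-q}=z_n+\eta_n,\qquad
z_n=-y\sum_{j\geq q}f_jx^{j-q},\qquad
\eta_n=-y\sum_{j<q}f_jx^{j-q}.
\end{equation}
Both parts lie in $R((t))$.

\begin{proposition}\label{approx}
a) $H_n$ is a unit in $\Rh$.

b) $w_{q-1}=H_n$.

c) $D\eta_n\equiv J_n-H_nx \pmod{q}$.
\end{proposition}

\begin{proof}
(a) We have $H_1=H$, and
\[
f^{(pq-1)/2}=f^{(p-1)/2}\bigl(f^{(q-1)/2}\bigr)^p
\equiv f^{(p-1)/2}\sum_jf_j^{\,p}x^{pj}\pmod p .
\]
The degree of $f^{(p-1)/2}$ is less than $2p-1$, so among its exponents only
$p-1$ is congruent to $-1$ modulo $p$. The coefficient of $x^{pq-1}$ therefore
gives $H_{n+1}\equiv HH_n^p\pmod p$, and (a) follows by induction.

(b) The coefficient $w_{q-1}$ is the residue at $t=0$ of
$t^{-q}\omega=-\frac12\sum_jf_jx^{j-q}\,dx$. The form $x^i\,dx$ has residue $-2$
when $i=-1$, and residue $0$ otherwise.

(c) For every integer $i$,
\[
D(yx^i)=(2i+3)x^{i+2}+(2i+1)A_4x^i+2iA_6x^{i-1}.
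\]
Hence $Dz_n\in R[x]$, and $D\eta_n=-H_nx+J_n+r$ with $r\in x^{-1}R[x^{-1}]$. By
\eqref{split}, $r$ is the sum of the terms of negative degree in the Laurent
polynomial
\[
D(t^{-q})=-q\,f(x)^{(q-1)/2}x^{1-q}\,D(y/x)\in qR[x,x^{-1}].
\]
So $q$ divides $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}]
In the derivative of an integral Laurent series $g$, the coefficient of
$t^{p^n-1}$ is divisible by $p^n$. By (a) and (b), the same coefficient of $W$ is
a unit. So for $b\in\Rh$,
\begin{equation}\label{rigid}
g'\equiv bW \pmod{p^n}\quad\Longrightarrow\quad b\equiv0\pmod{p^n}.
\end{equation}
Put $\zeta_n=\eta_n/H_n$ and $\beta_n=J_n/H_n$. Part (c) says that
$\zeta_n'\equiv(\beta_n-x)W\pmod{p^n}$. Applying \eqref{rigid} to
$\zeta_{n+1}-\zeta_n$ gives $\beta_{n+1}\equiv\beta_n\pmod{p^n}$. Thus the
$\beta_n$ have a limit $\beta\in\Rh$, and
\[
(\beta-x)W\equiv\zeta_n'\pmod{p^n}\qquad\text{for all }n\geq 1.
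\]
The left side is even with lead term $-t^{-2}$, so it can be written as
$\sum c_mt^{m-1}$ with $m$ running over the odd integers $\geq-1$. The
congruences show that $c_m\in m\Rh+p^n\Rh$ for all $n$, and taking $n$ large
gives $c_m\in m\Rh$. Therefore $\zeta=\sum c_mt^m/m$ is an odd element of
$t^{-1}+\Rh[[t]]$ with $D\zeta=\beta-x$.

If $g$ is the difference of two solutions, then $g'=bW$ for some $b\in\Rh$, and
\eqref{rigid} forces $b=0$. So $g$ is constant and odd, and hence zero.
\end{proof}

\begin{remark}
The functions $z_n$ are those defined recursively in \cite{BG}, where
\eqref{rigid} also appears. Parts (a) and (b) of Proposition~\ref{approx} are
well known; compare \cite{Deu}, \cite{SB} and \cite{V}.
\end{remark}

\subsection{The construction of the $\sigma$-function}

The series $\zeta W-1/t$ is odd and lies in $\Rh[[t]]$.

\begin{definition}\label{defsigma}
Let $\Lambda\in tB[[t]]$ be the series with $\Lambda'=\zeta W-1/t$, and put
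$s=\exp(\Lambda)$ and $\sigma=t\,s$.
\end{definition}

Then $s$ is even, $s(0)=1$, $s'/s$ is integral, and $D\sigma/\sigma=\zeta$. We
will deduce the integrality of $s$ from the next lemma. Its proof singles out a
dominant term, as in the usual proof of Gauss's lemma.

\begin{lemma}[Integrality Lemma]\label{integrality}
Let $s=\sum s_jt^j\in1+tB[[t]]$ be any series for which $s'/s$ is integral.
Suppose that for each $q=p^n$, $n\geq1$, there is a $\phi\in t\Rh[[t]]$ such that

I) $s(\phi(t))/s(t)^{q^2}$ is integral, and

II) $\phi=t^qU+pV$, where $U,V\in\Rh[[t]]$ and $U(0)$ is a unit.

\noindent Then $s$ is integral.
\end{lemma}

\begin{proof}
For $N\geq1$, the series $s^N=\sum b_jt^j$ satisfies $(s^N)'=N(s'/s)s^N$. So
$b_0=1$ and
\begin{equation}\label{recursion}
b_j\in\frac Nj\,\bigl(\Rh b_0+\dots+\Rh b_{j-1}\bigr)\qquad(j\geq1).
\end{equation}
For $N=1$ this shows that $j!\,s_j$ is integral. Hence $v(s_j)\geq-j/(p-1)$, and
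$v(s_j)+j\to\infty$. For $N=q^2$ we have $N/j\in\Z_p$ whenever $j\leq q^2$, so
\eqref{recursion} shows that $s^{q^2}$ has integral coefficients in all degrees
$\leq q^2$. By (I), so does $s(\phi(t))$.

Suppose that $s$ is not integral. Among the indices $j$ with $v(s_j)<0$, finitely
many minimize $v(s_j)+j$. Let $k$ be the largest of these. Then
\begin{equation}\label{dominant}
v(s_j)>v(s_k)\quad\text{for }j<k,\qquad\qquad
v(s_j)+(j-k)>v(s_k)\quad\text{for }j>k .
\end{equation}
Indeed, this holds by the choice of $k$ if $v(s_j)<0$, and because $v(s_k)<0$
otherwise.

Take $q\geq k$, and let $e_j\in\Rh$ be the coefficient of $t^{kq}$ in
\[
\phi^j=\sum_{i=0}^j\binom ji\,t^{qi}U^i\,(pV)^{j-i}.
\]
We have $e_k\equiv U(0)^k\pmod p$, so $e_k$ is a unit. Only the terms with
$i\leq k$ contribute to $e_j$, so $p^{j-k}$ divides $e_j$ for $j>k$. The
coefficient of $t^{kq}$ in $s(\phi(t))$ is $\sum_{j\leq kq}s_je_j$. By
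\eqref{dominant}, every term with $j\neq k$ has $v(s_je_j)>v(s_k)=v(s_ke_k)$.
So $v$ takes the value $v(s_k)<0$ on this coefficient. Since $kq\leq q^2$, this
contradicts the first paragraph.
\end{proof}

It remains to verify (I) and (II) for $\phi=[q]$ and the series $s$ of
Definition~\ref{defsigma}. Both facts are classical, and we include the standard
proofs. The first follows from Weierstrass's addition formula. Write
$t_\pm=t_1\pm_\cF t_2$, $x_i=x(t_i)$ and $y_i=y(t_i)$. We calculate in
$B[[t_1,t_2]]$ with the non-zero-divisors $t_1$, $t_2$ and $t_1\pm t_2$ inverted.

\begin{proposition}\label{addition}
a) $G(t_1,t_2)=t_1^2t_2^2(x_2-x_1)/(t_+t_-)$ is an integral power series with
constant term $1$.

b) $s(t_+)\,s(t_-)=G(t_1,t_2)\,s(t_1)^2s(t_2)^2$.

c) For all $m\geq0$, the series $g_m=s([m](t))/s(t)^{m^2}$ lies in
$1+t\Rh[[t]]$.
\end{proposition}

\begin{proof}
(a) The numerator is an integral power series in $t_1^2$ and $t_2^2$. It vanishes
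when $t_1^2=t_2^2$, and its part of lowest degree is $t_1^2-t_2^2$. Likewise
$t_\pm$ vanishes when $t_1=\mp t_2$, and has linear part $t_1\pm t_2$. So the
numerator and the denominator are each $t_1^2-t_2^2$ times an integral series
with constant term $1$.

(b) Put $d=x_2-x_1$. We must show that the invertible power series
\[
Q=\frac{s(t_+)s(t_-)}{G\,s(t_1)^2s(t_2)^2}
 =\frac{\sigma(t_+)\sigma(t_-)}{d\,\sigma(t_1)^2\sigma(t_2)^2}
\]
equals $1$. The chord construction gives
$x(t_\pm)=(y_1\mp y_2)^2/d^2-x_1-x_2$. Adding these two formulas and substituting
$y_2^2=y_1^2+(3x_1^2+A_4)d+3x_1d^2+d^3$, we find
\[
2x_1-x(t_+)-x(t_-)=-\frac{2(3x_1^2+A_4)}{d}-\frac{4y_1^2}{d^2}
=D_1\Bigl(\frac{D_1d}{d}\Bigr).
\]
Together with \eqref{invariance} and $D(D\sigma/\sigma)=\beta-x$, this says that
$D_1(D_1Q/Q)=0$. So $D_1Q/Q$ is independent of $t_1$. The substitution
$t_1\mapsto-t_1$ sends $t_\pm$ to $-t_\mp$ and therefore fixes $Q$. Hence
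$D_1Q/Q$ is also odd in $t_1$, and must vanish. Finally $G(0,t_2)=1$ and $s$ is
even, so $Q=Q(0,t_2)=1$.

(c) We have $g_0=g_1=1$. Setting $t_1=[m](t)$ and $t_2=t$ in (b) gives
$g_{m+1}g_{m-1}=G([m](t),t)\,g_m^2$. Since $1+t\Rh[[t]]$ is a group, (c) follows
from (a) by induction.
\end{proof}

\begin{lemma}\label{height}
For $q=p^n$, the series $[q](t)$ is congruent modulo $p$ to $t^q$ times a unit
of $\Rh[[t]]$.
\end{lemma}

\begin{proof}
By composition it is enough to treat $q=p$. Proposition~\ref{approx}(b) gives
$\lambda(t)\equiv\lambda_0(t)+Ht^p/p$ modulo $t^{p+1}$, where
$\lambda_0(t)=\sum_{j<p}w_{j-1}t^j/j$ lies in $t+t^2\Rh[t]$. So by
\eqref{invariance},
\[
\lambda_0([p](t))+p^{p-1}Ht^p\equiv p\lambda_0(t)+Ht^p\pmod{t^{p+1}}.
\]
All terms here are integral, and $\lambda_0([p](t))$ is $[p](t)$ times an element
of $1+t\Rh[[t]]$. Therefore $[p](t)\equiv Ht^p$ modulo $(p,t^{p+1})$, and $H$ is
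a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sigma}]
By Proposition~\ref{addition}(c) and Lemma~\ref{height}, the Integrality Lemma
applies with $\phi=[q]$. So $\sigma=ts$ is an odd element of $t+t^2\Rh[[t]]$, and
$D(D\sigma/\sigma)+x=D\zeta+x=\beta$.

If $\sigma_1$ is any solution, then $D\sigma_1/\sigma_1$ satisfies the conditions
of Theorem~\ref{zeta}, and so equals $\zeta$. Thus $\sigma_1/\sigma$ has
derivative $0$ and constant term $1$, and $\sigma_1=\sigma$.
\end{proof}

\begin{remark}
The Integrality Lemma becomes false if the exponent $q^2$ is replaced by $q$.
Take $\phi=(1+t)^q-1$ and $s=(1+t)^a$, where $a\in\Rh$ and
$a^p\not\equiv a\pmod p$. Then $s'/s$ is integral and $s(\phi(t))=s(t)^q$, but
$s_p=\binom ap$ is not integral. The proof of Theorem~\ref{sigma} succeeds
because $\sigma$ behaves quadratically under multiplication, while the formal
group has height one.
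\end{remark}

\section{Specializations.}

In characteristic $p$ the differential equation does not determine the sigma
function. As in \cite{BG}, we therefore make the comparison with Mazur and Tate
through the addition formula. In the situation of Theorem~\ref{special}(b), their
function is characterized in \cite[Theorem 3.1]{MT} as the only odd series
$\theta\in t+t^2A[[t]]$ such that
\begin{equation}\label{MT}
\frac{\theta(P_1+P_2)\,\theta(P_1-P_2)}{\theta(P_1)^2\,\theta(P_2)^2}
=x(P_2)-x(P_1)
\end{equation}
for all nonzero points $P_1,P_2$ in the kernel of reduction. Here $\theta(P)$
means $\theta(t(P))$. This is the only result we take from \cite{MT}, and it
serves only to identify our series with theirs.

\begin{proof}[Proof of Theorem \ref{special}]
(a) We claim that $h=H(a_4,a_6)$ is a unit. Let $\mathfrak m$ be a maximal ideal
of $A$. It contains $p$, because $A$ is $p$-complete. If the fibre at
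$\mathfrak m$ is elliptic, then $h\bmod\mathfrak m$ is its Hasse invariant
(\cite{Deu}; see also \cite[V, \S4]{Si}), which is nonzero since the fibre is
ordinary. If the fibre is nodal, then over an algebraic closure of
$A/\mathfrak m$ its cubic is $(x-c)^2(x+2c)$ with $c\neq0$. In characteristic $p$
we have $(x-c)^{p-1}=\sum_{i=0}^{p-1}c^ix^{p-1-i}$. So the coefficient of
$x^{p-1}$ in $(x-c)^{p-1}(x+2c)^{(p-1)/2}$ is the value of the second factor at
$x=c$, which is $(3c)^{(p-1)/2}\neq0$. This proves the claim.

The map $R\to A$ given by $(a_4,a_6)$ therefore extends uniquely to $R[1/H]$, and
then, $A$ being $p$-complete, uniquely to $\Rh$. The identities
$\sigma'=\zeta\sigma W$ and $\zeta'=(\beta-x)W$ hold in $\Rh((t))$, so they
persist after applying $\rho$.

(b) Now that $s$ is known to be integral, Proposition~\ref{addition} gives the
identity
\[
\sigma(t_+)\,\sigma(t_-)=t_1^2t_2^2(x_2-x_1)\,s(t_1)^2s(t_2)^2
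\]
in $\Rh[[t_1,t_2]]$. The map $\rho$ carries $\cF$ to the formal group law of $X$,
which describes addition in the kernel of reduction \cite[VII, \S2]{Si}. Applying
$\rho$ and evaluating at $t_i=t(P_i)$, we see that $\theta=\sigma_X$ satisfies
\eqref{MT}.
\end{proof}

\end{document}
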